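\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,sectsty}
\usepackage[margin=1.15in]{geometry}
\usepackage[round]{natbib}
\sectionfont{\normalfont\scshape\centering}
\subsectionfont{\centering}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\A}{\mathscr{A}}
\newcommand{\W}{\mathscr{W}}
\DeclareMathOperator{\mr}{mr}
\DeclareMathOperator{\sal}{sal}
\DeclareMathOperator{\cl}{cl}

\title{Two is the limit:\\ Axioms for choice by multiple rationales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Choices can be graded by the number of linear orders needed to explain them, either freely (Kalai, Rubinstein and Spiegler) or through the salience of items (Giarlotta, Petralia and Watson).
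We determine which of these grades have a behavioral characterization.
Two rationales are characterized by a split version of SARP.
For every $k\ge 3$, no finite list of axioms quantifying over items and menus characterizes $k$ rationales, even if all menus are observed.
The impossibility persists when the rationales vote on pairs of items: it holds for the Pareto rule with at least three rationales, for majority with at least four, and for every voting rule in which at least eight are relevant.
In particular, order dimension at most $k$ is not definable in monadic second-order logic for any $k\ge3$.
No complexity assumption is used.
\end{abstract}

\section*{Introduction}

This paper asks when the hypothesis that a decision maker (DM) uses $k$ rationales can be replaced by a condition on her choices.
Several rationales may produce a choice in two ways:
\begin{itemize}
\item[(1)] they \emph{take turns}, and each menu is settled by one of them;
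\item[(2)] they \emph{vote}, and each pair of items is settled by a coalition.
\end{itemize}
For $k=1$ the answer is the Weak Axiom of Revealed Preference (WARP).
We look for its analogue when $k$ is larger.

The first procedure is the rationalization by multiple rationales of \citet{KRS}.
They rank choices by the least number of rationales required, and they observe that a convincing explanation should also say, in simple terms, when each rationale applies.
\citet{GPW} take up this point by attaching rationales to salient items, and they propose the resulting classes of rationality as an empirical scale.
To use either scale, one wants to know which behaviors lie in its $k$-th class.
As far as we know, this has been open for every fixed $k\ge2$.
The closest results are those of \citet{BL}, who characterize three particular ways of sharing menus between two rationales.

For $k=2$ we give a complete answer. An example shows the idea.

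\begin{example}\label{ex}
A DM picks $w$ from $\{w,x,y,z\}$, then $x$ from what is left, then $y$, and finally $z$.
Call an item \emph{focal} in a menu if it comes first in this picking order.
The DM always selects the focal item, except in three menus, where the selected item is underlined:
\[
wx\underline{y},\qquad w\underline{x}z,\qquad y\underline{z}.
\]
These exceptions reveal a cycle, so they cannot share a rationale.
Assign the items $w,x$ to a first rationale and the items $y,z$ to a second.
Give each ordinary menu to the rationale of its focal item, and each exception to the other rationale.
The two resulting families are explained by $w\rhd_1x\rhd_1z\rhd_1y$ and $y\rhd_2x\rhd_2w\rhd_2z$.
\end{example}

Every choice with two rationales can be explained in this way.
Although the model assumes nothing about when each rationale applies, a simple rule always exists, and it is governed by an order of prominence read from the data.

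For $k\ge3$ we prove that there is no such rule and no characterization.
This claim needs a definition of `axiom'.
We allow any finite statement about the observed choice that quantifies over items and sets of items.
This is the language in which \citet[Appendix B]{GPW} describe properties of choices.
It contains WARP, its usual weakenings, and the acyclicity of revealed relations.
Yet every axiom that accepts all choices with $k\ge3$ rationales also accepts a choice that needs more, and for large $k$ almost twice as many.

The same obstacle arises when rationales vote.
Here the characterization problem is older: it goes back to \citet{DM} for the Pareto rule and to \citet{McG} for majority.
We solve it in the negative for the Pareto rule with any $k\ge3$, for majority with any $k\ge4$, and for all but finitely many voting rules.

Section~\ref{s:pre} defines the models and the language.
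Section~\ref{s:turns} treats rationales that take turns: two have an axiom (Theorem~\ref{t:two}), and more do not (Theorem~\ref{t:three}).
Section~\ref{s:vote} treats rationales that vote (Theorem~\ref{t:vote}).
Section~\ref{s:lit} discusses earlier work, and Section~\ref{s:end} lists what remains open.
Theorems~\ref{t:two} and~\ref{t:three} are proved in Appendix~A, and Theorem~\ref{t:vote} in Appendix~B.

\section{Preliminaries}\label{s:pre}

Write $[k]=\{1,\dots,k\}$, and abbreviate $S\cup\{i\}$ and $S\setminus\{i\}$ by $S+i$ and $S-i$.
The \emph{ground set} $X$ is a finite nonempty set of \emph{items}, and its nonempty subsets are \emph{menus}.
A \emph{choice} $c$ selects an item $c(A)\in A$ from every menu $A$.
A \emph{rationale} is a strict linear order $\rhd$ on $X$; it \emph{explains} $A$ if $c(A)=\max(A,\rhd)$.

A family $\A$ of menus \emph{reveals $x$ preferred to $y$} if $x=c(A)$ and $y\in A-x$ for some $A\in\A$.
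It satisfies \emph{SARP} if this relation has no cycle of any length.
Equivalently, a single rationale explains all menus in $\A$.

\begin{definition}
Let $\mr(c)$ be the least size of a set of rationales such that every menu is explained by one of them \citep{KRS}.
Let $\sal(c)$ be the least number of distinct rationales in a labeling $(\rhd_x)_{x\in X}$ such that every menu $A$ is explained by $\rhd_x$ for some $x\in A$ \citep{GPW}.
\end{definition}

A rationalization by salience also requires $x$ to be maximally salient in $A$.
This does not affect the minimum, because all items may be declared equally salient.
Clearly $\mr(c)\le\sal(c)$.

\begin{definition}\label{d:axiom}
A \emph{formula} is built from the statements `$x=y$', `$x\in A$' and `$x$ is chosen from $A$' by Boolean connectives and by quantifiers over items and over sets of items.
An \emph{axiom} is a formula without free variables.
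A class of choices, or of choice correspondences, is \emph{axiomatizable} if there is one axiom which, on every ground set, holds exactly for the members of the class.
\end{definition}

This is monadic second-order logic.
A finite list of axioms is an axiom.
If a formula defines a family of menus, then SARP for that family is a formula too: it says that every nonempty set $S$ has an item to which no item of $S$ is revealed preferred.
Thus Definition~\ref{d:axiom} covers the known characterizations of rational shortlist methods \citep{MM07}, limited attention \citep{MNO}, and linear salience \citep{GPW}.

We exclude infinite lists, and quantifiers over relations or over arbitrary families of menus.
If either were allowed without restriction, the problem would be trivial: one could list all forbidden subchoices, or simply state that the rationales exist.

\section{Rationales that take turns}\label{s:turns}

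\subsection{Two rationales}

For a menu $S$, let
\[
\Gamma(S)=\{x\in S : x=c(A)\text{ for some }A\supseteq S\}.
\]
A linear order $\succ$ is \emph{focal} for $c$ if the item $f(A):=\max(A,\succ)$ belongs to $\Gamma(A)$ for every menu $A$.
Every choice has a focal order, namely its \emph{picking order} $x_1\succ x_2\succ\cdots$, where $x_t=c(X\setminus\{x_1,\dots,x_{t-1}\})$.

Fix a focal order. For $B,D\subseteq X$, define two families of menus by
\begin{align*}
\A_B&=\{A : f(A)\in B\iff c(A)=f(A)\},\\
\A_{B,D}&=\{A : A\subseteq D\}\cup\{A\in\A_B : A\cap D\ne\varnothing\}.
\end{align*}
A family of menus \emph{splits} $c$ if both it and its complement satisfy SARP.
\begin{description}
\item[Split SARP:] there is $B\subseteq X$ such that $\A_B$ splits $c$.
\end{description}
In Example~\ref{ex} the set $B=\{w,x\}$ works, whereas $B=X$ does not.

\begin{theorem}\label{t:two}
For any choice $c$ and any focal order:
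\begin{itemize}
\item[\rm(i)] $\mr(c)\le2$ if and only if Split SARP holds;
\item[\rm(ii)] $\sal(c)\le2$ if and only if $\A_{B,D}$ splits $c$ for some $B,D\subseteq X$.
\end{itemize}
Moreover, both classes are axiomatizable.
\end{theorem}

The last assertion needs an argument, because the picking order is defined by recursion.
Note that there are essentially as many sets $B$ as menus.
Hence two rationales can be tested in time quadratic in the number of menus, up to logarithmic factors.

\subsection{Three or more rationales}

\begin{theorem}\label{t:three}
Let $k\ge3$. If an axiom holds for all choices $c$ with $\mr(c)=\sal(c)=k$, then it also holds for some choice $c'$ with
\[
\mr(c')\ge\max\{k+1,\,2k-3\}.
\]
\end{theorem}

Together with WARP, Theorems~\ref{t:two} and~\ref{t:three} settle both scales.

\begin{corollary}
Each of the classes $\{\mr\le k\}$, $\{\mr=k\}$, $\{\sal\le k\}$ and $\{\sal=k\}$ is axiomatizable if and only if $k\le2$.
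\end{corollary}

The proof of Theorem~\ref{t:three} uses two long chains of items.
Apart from their ends, the data never say which item of one chain corresponds to which item of the other.
Nevertheless $k$ rationales are forced to compare the chains step by step, and so they detect a difference in length.
An axiom cannot do this.

The theorem also answers the request for a description of when each rationale applies.
Say that formulas $\theta_1,\dots,\theta_h$, with free variables $A,B_1,\dots,B_l$, \emph{structure} a class of choices if the following holds.
For every choice in the class there are sets $B_1,\dots,B_l$ such that each menu $A$ satisfies some $\theta_i$, and the menus satisfying the same $\theta_i$ are explained by one rationale.
This condition is an axiom, and it implies $\mr(c)\le h$. Therefore:

\begin{corollary}
For $k\ge3$, neither $\{\mr\le k\}$ nor $\{\sal\le k\}$ can be structured by fewer than $\max\{k+1,2k-3\}$ formulas.
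\end{corollary}

In contrast, the proof of Theorem~\ref{t:two} gives two formulas that structure $\{\mr\le2\}$.

\section{Rationales that vote}\label{s:vote}

\begin{definition}
A \emph{voting rule} is a nonempty family $\W$ of nonempty subsets of $[k]$, the \emph{winning coalitions}, which is closed under supersets and has no two disjoint members.
A \emph{profile} $(\rhd_1,\dots,\rhd_k)$ of rationales \emph{induces} the asymmetric relation
\[
xPy\iff\{i : x\rhd_iy\}\in\W.
\]
From each menu the DM chooses the items, possibly none, that are not $P$-beaten in it.
The \emph{model} of $\W$ is the class of all correspondences obtained in this way.
\end{definition}

The relation $P$ and the correspondence are definable from each other, so it is immaterial which of the two an axiom mentions.
Rationale $i$ is \emph{relevant} if $S\notin\W$ and $S+i\in\W$ for some $S$.
A rule is \emph{decisive} if every coalition or its complement wins.
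In the \emph{quota rule} `$q$ out of $k$', where $k/2<q\le k$, the winning coalitions are those with at least $q$ members.

\begin{theorem}\label{t:vote}
The model of a voting rule is not axiomatizable in any of the following cases:
\begin{itemize}
\item[\rm(i)] it is a quota rule with $k\ge3$, other than $2$ out of $3$;
\item[\rm(ii)] it is decisive and at least four rationales are relevant;
\item[\rm(iii)] at least eight rationales are relevant.
\end{itemize}
\end{theorem}

Thus, up to irrelevant rationales, only finitely many voting rules have an axiomatizable model.
Two cases of (i) are of independent interest.

\begin{corollary}
The partial orders of dimension at most $k$ are not definable in monadic second-order logic for any $k\ge3$.
The majority relations of $k$ voters are not definable in it for any $k\ge4$.
\end{corollary}

The first threshold is sharp.
A partial order has dimension at most two exactly when its incomparability graph is a comparability graph \citep{DM}, and that property is definable \citep{Cou}.

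\begin{remark}
Theorems~\ref{t:three} and~\ref{t:vote} remain true if axioms may count modulo fixed integers, or may use an auxiliary listing of the items on which their truth does not depend.
Both devices are describable in the sense of Appendix~A, so the proofs are unchanged.
\end{remark}

\section{Further relations with the literature}\label{s:lit}

\subsection{Characterizations}

The nearest predecessor of Theorem~\ref{t:two} is the `simple ownership' theorem of \citet{BL}.
They assume that one rationale settles all binary menus, and impose SARP on the menus that contradict it.
A focal order removes the need for this assumption.
Two rationales have also been characterized from richer data, namely both maxima \citep{ERR} or choice frequencies \citep{MM18}.

Indeed, if all $k$ maxima are observed, as in \citet{AM}, then an axiom exists for every $k$.
This follows from \citet{ES}, who identify the least number of orders with the width of a definable family of sets.
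The impossibility in Theorem~\ref{t:three} is therefore due to seeing only one of the maxima.
For voting, see \citet{Spr} on the Pareto rule with two agents.
\citet{Bac} describe majorities of three voters by a condition that quantifies over relations.

\subsection{Impossibility results}

With incomplete data, rationalization by few rationales is NP-complete \citep{AB,Dem}.
For each $k\ge3$, so is the recognition of Pareto relations \citep{Yan} and of majority relations \citep{BF}.
Such results do not exclude an axiom in our sense: $3$-colorability is NP-complete and is defined by quantifying over three sets.
\citet{BFR} and \citet{Kno} rule out characterizations of Pareto relations by conditions on boundedly many items.
That obstacle already occurs for two agents, where an axiom in our sense exists.
For the logical form of revealed preference conditions, see also \citet{CES} and \citet{Gal}.

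Proving undefinability by means of finite automata is a standard method \citep{CE}.
\citet{MNW} use a related argument to show that matroid representability has no axiom.
Our two chains resemble the spiral permutations of \citet{MV}, and their arrangement in three coordinates was suggested by the geometry of \citet{Sch}.
\citet{BF} force majority voters to respect prescribed blocks, partly by Ramsey's theorem; Lemma~\ref{l:pin} does a similar job for all rationales of an arbitrary rule.

\section{Concluding remarks}\label{s:end}

Linear salience allows any number of rationales, restricts how they are selected, and has a short axiom.
Restricting only their number gives an axiom for two rationales and for no larger number.
Axiomatic models with more rationales must therefore rest on some other assumption, such as one on how they are selected.

Two questions remain open.
First, Theorem~\ref{t:vote} leaves finitely many rules undecided, the most important being majority with three rationales.
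Second, we do not know whether some axiom holds for all choices with three rationales and implies any fixed bound on $\mr$.

\section*{Appendix A: Proofs}

\begin{proof}[\bf Proof of Theorem~\ref{t:two}]
If any family splits $c$, then $\mr(c)\le2$.
Conversely, suppose that $\rhd_1$ and $\rhd_2$ together explain all menus. Then
\begin{equation}\label{e:gamma}
\varnothing\ne\Gamma(S)\subseteq\{\max(S,\rhd_1),\max(S,\rhd_2)\}
\end{equation}
for every menu $S$.
Given a focal order, put $L(x)=\{y : x\succ y\}+x$ and $B=\{x : x=\max(L(x),\rhd_1)\}$.
Since $x\in\Gamma(L(x))$, every $x\notin B$ equals $\max(L(x),\rhd_2)$.

Let $A$ be a menu, so that $A\subseteq L(f(A))$.
If $f(A)\in B$, then $f(A)=\max(A,\rhd_1)$.
Hence $\rhd_1$ explains $A$ when $c(A)=f(A)$, and otherwise $\rhd_2$ must explain it.
If $f(A)\notin B$, the roles are exchanged.
So $\rhd_1$ explains $\A_B$ and $\rhd_2$ explains its complement. This proves (i).

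For (ii), suppose $\sal(c)\le2$, let $D$ be the set of items labeled by $\rhd_1$, and take $B$ as above.
Menus inside $D$ are explained by $\rhd_1$, and menus disjoint from $D$ by $\rhd_2$.
Thus $\A_{B,D}$ splits $c$.
Conversely, every menu in $\A_{B,D}$ meets $D$, and every other menu meets $X\setminus D$.
If this family splits $c$, label $D$ by a rationale that explains it, and $X\setminus D$ by one that explains its complement.

It remains to define a focal order by a formula.
For $Y\subseteq X$, let $\cl(Y)$ be the union of all menus $T$ with $\Gamma(T)\subseteq Y$.
For any focal order,
\begin{equation}\label{e:cl}
\Gamma(L(x))\subseteq Y\subseteq L(x)\quad\Longrightarrow\quad\cl(Y)=L(x).
\end{equation}
Indeed, $L(x)$ is one of the menus $T$, and each of them has $f(T)\in\Gamma(T)\subseteq L(x)$, whence $T\subseteq L(x)$.

Given $\rhd_1,\rhd_2$ as in \eqref{e:gamma}, build $\succ$ from the top.
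If $S$ is the set of unranked items, rank next $\max(S,\rhd_1)$ if it lies in $\Gamma(S)$, and $\max(S,\rhd_2)$ otherwise.
Then $x\in\Gamma(L(x))$ for all $x$, so $\succ$ is focal. Moreover,
\[
\Gamma(L(x))\subseteq\{x,\max(L(x),\rhd_2)\}.
\]
Let $E=\{y : y=\max(L(y),\rhd_2)\}$.
By \eqref{e:cl}, $L(y)=\cl(\{y\})$ for $y\in E$.
For every $x$, the item $\max(L(x),\rhd_2)$ lies in $E$.
Applying \eqref{e:cl} to $Y=(E\cap L(x))+x$ gives
\[
L(x)=\cl\big(\{y\in E : x\notin\cl(\{y\})\}+x\big).
\]
The right side makes sense for any set $E$ and is defined by a formula; call it $L_E(x)$.
Let $\A_B^E$ consist of the menus $A$ that have an item $x$ with $A\subseteq L_E(x)$ and $(x\in B\Leftrightarrow c(A)=x)$.
The statement `$\A_B^E$ splits $c$ for some $E$ and $B$' is an axiom.
It implies $\mr(c)\le2$. It is also necessary, because $\A_B^E=\A_B$ for the order and the set $E$ just constructed.
Using $\A_B^E$ in the definition of $\A_{B,D}$ gives, in the same way, an axiom for $\sal(c)\le2$.
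\end{proof}

The negative results rest on two lemmas.
The first says that axioms cannot compare lengths.

Fix disjoint finite sets $Z,U,V$ of \emph{types}. For $m,n\ge1$ let
\[
X_{m,n}=Z\cup(U\times[m])\cup(V\times[n]).
\]
The item $(\tau,t)$ has type $\tau$, and $z\in Z$ has type $z$.
Write $(\tau,t)\sqsubseteq(\tau',t')$ if $t\le t'$ and the two types are both in $U$ or both in $V$.
A relation is \emph{describable} if one monadic second-order formula, using equality, membership, the types and $\sqsubseteq$, defines it on every $X_{m,n}$.
A family $(c_{m,n})$ of choices or correspondences on these sets is \emph{regular} if `$x$ is chosen from $A$' is describable.

\begin{lemma}\label{l:pump}
If $(c_{m,n})$ is regular and an axiom holds for $c_{m,n}$ whenever $m<n$, then it holds for $c_{n,n}$ for all large $n$.
\end{lemma}

\begin{proof}
Encode $X_{m,n}$ in the word $0^m1^n$.
Record $(\tau,t)$ by its type and the $t$-th $0$ (if $\tau\in U$) or the $t$-th $1$ (if $\tau\in V$).
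Record $z\in Z$ by its type and the first position.
A set of items becomes a tuple of sets of positions, one for each type, and $\sqsubseteq$ becomes the order of positions.
After substituting the description of the choice, the axiom becomes a monadic second-order sentence about words.

By the B\"uchi--Elgot--Trakhtenbrot theorem \citep{Buc}, the finite words satisfying such a sentence are those accepted by some deterministic finite automaton.
If $n$ exceeds its number of states, the state reached after $0^n$ is also reached after $0^m$ for some $1\le m<n$.
Since $0^m1^n$ is accepted, so is $0^n1^n$.
\end{proof}

The second lemma says that linear orders can compare lengths.
Fix an even integer $p\ge2$; congruences are modulo $p$.
Let $W$ consist of two \emph{chains}
\[
a_0,\dots,a_{pm-1}\qquad\text{and}\qquad b_0,\dots,b_{pn-1}.
\]
The type of an item is its letter together with the residue of its index, so $W$ has the form $(U\times[m])\cup(V\times[n])$.
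Within a chain, the order of indices, the successor relation and the two ends are describable.

For $r\in\mathbb Z_p$, the \emph{band} $W_r$ consists of the items with index congruent to $r-1$ or $r$.
Consider the following conditions on linear orders $<_r$ of the bands:
\begin{itemize}
\item[(R1)] $a_{s-1}<_sa_s$ and $b_t<_tb_{t-1}$, whenever these items exist;
\item[(R2)] if $s\equiv t\equiv r$ and $b_t<_ra_s$, then $b_t<_{r+1}a_s$;
\item[(R3)] $b_0<_0a_0$ and $a_{pm-1}<_0b_{pn-1}$.
\end{itemize}
The \emph{standard order} of $W_r$ lists the quadruples $b_s,b_{s-1},a_{s-1},a_s$, for $s\equiv r$, by increasing $s$, omitting the items that do not exist.

\begin{lemma}\label{l:chains}
{\rm(a)} If $m=n$, no orders satisfy {\rm(R1)--(R3)}.

{\rm(b)} For all $m,n$, the standard orders satisfy {\rm(R1)}, and $<_r$ and $<_{r+1}$ agree on $\{a_s,b_t\}$ whenever $s\equiv t\equiv r$. In particular they satisfy {\rm(R2)}.

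{\rm(c)} If $m<n$, then $b_0$ is first and $b_{pn-1}$ is last in the standard order of $W_0$. In particular {\rm(R3)} holds.
\end{lemma}

\begin{proof}
(a) We have $b_0<_0a_0$. If $b_s<_sa_s$ and $s<pn-1$, then (R1) and (R2) give
\[
b_{s+1}<_{s+1}b_s<_{s+1}a_s<_{s+1}a_{s+1}.
\]
So $b_s<_sa_s$ for $s=pn-1$. Now (R2) gives $b_{pn-1}<_0a_{pn-1}$, contrary to (R3).

(b) Condition (R1) is immediate. In both orders, $b_t$ precedes $a_s$ exactly when $t\le s$.

(c) The first quadruple reduces to $b_0,a_0$, and the last to $b_{pn-1}$ alone.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:three}]
Take $p=2$.
The ground set consists of items $u_1,\dots,u_k$ and $z_1,\dots,z_k$, and of one copy $W^e$ of $W$ for each pair $e=\{i,j\}\subseteq[k-1]$, where $i<j$.
On $W^e$, read $x<_0y$ as $y\rhd_ix$, and $x<_1y$ as $x\rhd_jy$.
Each instance of (R1)--(R3) then becomes a \emph{requirement} $(x,y,J)$, with $J\subseteq e$, which says that
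\[
x\rhd_ly\quad\text{for some }l\in J.
\]
For (R1) and (R3), $J$ is a singleton.
For (R2), $J=e$, and $(x,y)$ is $(b_t,a_s)$ if $s,t$ are even and $(a_s,b_t)$ if they are odd.

Define $c_{m,n}$ as follows.
\begin{itemize}
\item From $A_l=X-z_{l+1}$, where $l\in[k]$ and $z_{k+1}=z_1$, choose $u_l$.
\item For each requirement $(x,y,J)$ of $W^e$, choose $x$ from
\[
A(x,y,J)=\{x,y\}\cup\{u_l : l\notin J\}\cup\{z_1,\dots,z_k\}\cup\bigcup_{e'\cap e=\varnothing}W^{e'}.
\]
\item In all other menus, maximize the order $\rhd_k$ that has $u_k$ on top, has $z_1,\dots,z_k$ at the bottom, and sorts the remaining items by type and then by index.
\end{itemize}
The menus in the first two groups are distinct.
Indeed, $A(x,y,J)$ contains all the $z_l$ and determines $J$ and $\{x,y\}$, and $(x,y,J)$ and $(y,x,J)$ are never both requirements.
The requirements and $\rhd_k$ are describable, so the family is regular.
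By Lemma~\ref{l:pump}, it suffices to prove two claims.

\smallskip
\textsc{Claim 1.} \emph{If $m<n$, then $\mr(c_{m,n})=\sal(c_{m,n})=k$.}

Each $A_l$ contains $u_1,\dots,u_k$, so these $k$ menus need $k$ distinct rationales.
For $l<k$, let $\rhd_l$ list first $u_l$, then the copies $W^e$ with $l\in e$, and then the other items, ending with $z_1,\dots,z_k$.
Inside each copy $W^e$ with $l\in e$, use the standard order, read as above.
Then $\rhd_l$ explains $A_l$ for every $l\in[k]$.

By Lemma~\ref{l:chains}, each requirement $(x,y,J)$ has some $l\in J$ with $x\rhd_ly$.
This rationale explains $A(x,y,J)$, which contains neither $u_l$ nor any further item of a copy whose pair contains $l$.

Label $z_l$ by $\rhd_l$ and all other items by $\rhd_k$.
Each menu in the first two groups contains the item $z_l$ that it needs.
Any other menu either contains an item labeled by $\rhd_k$, or lies inside $\{z_1,\dots,z_k\}$, where all the rationales agree.
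Hence $\sal(c_{m,n})\le k$.

\smallskip
\textsc{Claim 2.} $\mr(c_{n,n})\ge k+\max\{1,k-3\}$.

Take any set of rationales explaining all menus.
Now let $\rhd_1,\dots,\rhd_k$ denote members that explain $A_1,\dots,A_k$, and call the other members \emph{extra}.
Since $\rhd_l$ ranks $u_l$ above all copies of $W$, it cannot explain $A(x,y,J)$ unless $l\in J$.
If no extra rationale explained a menu $A(x,y,J)$ belonging to $W^e$, then all requirements of $W^e$ would hold, contrary to Lemma~\ref{l:chains}(a).
So we can assign to each pair $e$ an extra rationale that explains one of its menus.

Disjoint pairs $e,e'$ receive different rationales.
Otherwise one order would rank an item of $W^e$ above all of $W^{e'}$, and an item of $W^{e'}$ above all of $W^e$.
Hence the pairs that receive the same rationale form a star or a triangle.
Suppose there are $\alpha$ stars and $\beta$ triangles, and let $h\ge k-1-\alpha$ be the number of indices left after deleting a center of each star.
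The triangles cover all pairs of these indices, so $3\beta\ge\binom h2\ge3(h-2)$.
Thus $\alpha+\beta\ge k-3$, and clearly $\alpha+\beta\ge1$.
\end{proof}

\section*{Appendix B: Proof of Theorem~\ref{t:vote}}

The proof has three steps.
We first show that finitely many added items, together with copies of the given ones, can force the rationales to respect prescribed coordinates (Lemma~\ref{l:pin}).
We then show that certain coordinates, called tracks, make the rationales obey (R1)--(R3) (Lemma~\ref{l:track}).
Finally, we construct tracks (Lemmas~\ref{l:exist} and~\ref{l:rules}).

Deleting irrelevant rationales does not change the model, so assume that all are relevant.
For $S\subseteq[k]$, let $g(S)$ be $1$ if $S$ wins, $-1$ if its complement wins, and $0$ otherwise.
Then $g$ is nondecreasing and $g([k]\setminus S)=-g(S)$.
Say that $i$ is \emph{pivotal at} $S$ if $g(S+i)\ne g(S-i)$.
Every $i$ is pivotal somewhere.

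The \emph{outcome} of $(x,y)$ under an asymmetric relation $P$ is $1$ if $xPy$, $-1$ if $yPx$, and $0$ otherwise.
Thus a profile induces the outcomes $g(\{i : x\rhd_iy\})$.
For points $\xi,\eta\in\mathbb R^k$ let $S(\xi,\eta)=\{i : \xi_i>\eta_i\}$.
If $\xi$ and $\eta$ agree only in coordinate $i$, then $i$ is pivotal at $S(\xi,\eta)$ if and only if it is pivotal at $S(\eta,\xi)$; we then call $i$ pivotal \emph{between} $\xi$ and $\eta$.
A profile \emph{respects} a map $\pi$ from items to $\mathbb R^k$ if $\pi_i(x)>\pi_i(y)$ implies $x\rhd_iy$.

\subsection*{Prescribing coordinates}

We use a theorem of \citet{FG}: for all $k$ and $H$ there is $N$ such that every linear order on $[N]^k$ is lexicographic, up to permuting and reversing coordinates, on some \emph{box} $B_1\times\dots\times B_k$ with all $|B_i|=H$.
Applying it $k$ times gives the same conclusion for $k$ orders at once.

\begin{lemma}\label{l:pin}
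For each finite $F\subset\mathbb R^k$ there are finite sets $Z$ and $\Lambda$ with the following property.
To every finite set $Y$, asymmetric relation $P$ on $Y$, and map $\pi\colon Y\to F$, one can associate an asymmetric relation $P^*$ on $Z\cup(\Lambda\times Y)$ such that:
\begin{itemize}
\item[\rm(a)] $P^*$ is a copy of $P$ on each $\{\lambda\}\times Y$, and all other outcomes are a fixed function of the tags of the two items, where $z\in Z$ has tag $z$ and $(\lambda,x)$ has tag $(\lambda,\pi(x))$;
\item[\rm(b)] some profile induces $P^*$ if and only if some profile induces $P$ and respects $\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
Rescale each coordinate monotonically so that its values on $F$ lie in $\{3d+\frac12 : 1\le d\le|F|\}$.
Let $H=3|F|+3$, take $N$ as above for $k$ orders, let $Z=[N]^k$, and let $\Lambda$ be the set of all boxes of side $H$.
Choose distinct numbers $\varepsilon_\lambda\in(0,1)$ for $\lambda\in\Lambda$.

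Place each $z\in Z$ at the point $z$.
For $\lambda=B_1\times\dots\times B_k$ and $\pi_i(x)=h+\frac12$, let the $i$-th coordinate of $(\lambda,x)$ be $\varepsilon_\lambda$ plus the $h$-th smallest element of $B_i$.
On $Z$, let $P^*$ be induced by a fixed profile that respects the coordinates.
On each copy of $Y$, let it be $P$.
Any other two items lie at points $\xi,\eta$ that differ in all coordinates; give them the outcome $g(S(\xi,\eta))$.
Then (a) holds.

Suppose a profile induces $P$ and respects $\pi$.
Rank all items by their $i$-th coordinate, and break ties by this profile within a copy and by the fixed profile within $Z$.
The result induces $P^*$.

Conversely, suppose a profile induces $P^*$.
Take a box $\lambda$ on which all its orders are lexicographic, and identify this box with $[H]^k$.
Write $x$ for $(\lambda,x)$; relative to the box, it lies at $\pi(x)$.

Let $\sigma(i)$ be the leading coordinate of $\rhd_i$ on the box.
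Every $S\subseteq[k]$ equals $S(y,y')$ for two points of the box that differ in all coordinates.
Hence $g(S)=g(S')$, where $S'$ contains $i$ if either $\sigma(i)\in S$ and $\rhd_i$ increases in its leading coordinate, or $\sigma(i)\notin S$ and $\rhd_i$ decreases in it.
An index outside the range of $\sigma$ would never be pivotal, so $\sigma$ is a permutation.
If $\rhd_i$ were decreasing, adding $\sigma(i)$ to $S$ would weakly raise $g(S)$ and weakly lower $g(S')$, so $\sigma(i)$ would never be pivotal.
Thus all orders are increasing and $g$ is invariant under $\sigma$.
Renumbering the orders by $\sigma$ does not change the induced relation, so we may assume $\sigma(i)=i$.

For $x\in Y$, let $t_i(x)$ be the $i$-th coordinate of the $\rhd_i$-best box point below $x$, or $1$ if there is none.
Then $x$ is $\rhd_i$-above every box point $y$ with $y_i<t_i(x)$, and below every one with $y_i>t_i(x)$.
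We claim that
\begin{equation}\label{e:level}
\pi_i(x)=h+\tfrac12\quad\Longrightarrow\quad t_i(x)\in\{h,h+1\}.
\end{equation}
Let $i$ be pivotal at $S$.
For each $j\ne i$, choose $y_j\in[H]-t_j(x)$ such that $y_j<\pi_j(x)$ exactly when $j\in S$.
This is possible, since $[H]$ has at least three elements on either side of $\pi_j(x)$.
Complete these coordinates to points $y,y'$ with $y_i=h$ and $y'_i=h+1$.
The outcomes of $(x,y)$ and $(x,y')$ are $g(S+i)$ and $g(S-i)$, which differ.
But if $t_i(x)\notin\{h,h+1\}$, every order compares $x$ with $y$ as it does with $y'$.
This proves \eqref{e:level}.

Finally, let $\pi_i(x)>\pi_i(x')=h+\frac12$.
Then $\pi_i(x)\ge h+3+\frac12$, so \eqref{e:level} gives $t_i(x)>h+2>t_i(x')$.
Any box point $y$ with $y_i=h+2$ satisfies $x\rhd_iy\rhd_ix'$.
So the profile respects $\pi$ on this copy of $Y$, where it induces $P$.
\end{proof}

\subsection*{Tracks}

\begin{definition}
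A \emph{track} consists of an even $p\ge4$ and, for each $r\in\mathbb Z_p$, an index $j_r\in[k]$ and points $\gamma_r,\delta_r\in\mathbb R^k$, such that for all $r$:
\begin{itemize}
\item[(T0)] $j_r\ne j_{r+1}$, and $\gamma_{r-1},\delta_{r-1},\gamma_r,\delta_r$ agree in coordinate $j_r$; apart from these agreements, the $2p$ points differ in all coordinates;
\item[(T1)] $g(S+j_r)=g(S+j_{r+1})<g(S+j_r+j_{r+1})$ for $S=S(\gamma_r,\delta_r)$;
\item[(T2)] $j_r$ is pivotal between $\gamma_{r-1}$ and $\delta_r$, and between $\gamma_r$ and $\delta_{r-1}$;
\item[(T3)] $j_r$ is pivotal neither between $\gamma_{r-1}$ and $\gamma_r$, nor between $\delta_{r-1}$ and $\delta_r$.
\end{itemize}
\end{definition}

\begin{lemma}\label{l:track}
If a voting rule has a track, then its model is not axiomatizable.
\end{lemma}

\begin{proof}
Take the chains $W$ of Appendix~A, with the period $p$ of the track.
Put $\pi(a_s)=\gamma_s$ and $\pi(b_s)=\delta_s$ for even $s$, and exchange $\gamma$ and $\delta$ for odd $s$.
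On the band $W_r$, use the convention
\begin{equation}\label{e:read}
x<_ry\iff
\begin{cases}
y\rhd_{j_r}x&\text{if $r$ is even,}\\
x\rhd_{j_r}y&\text{if $r$ is odd.}
\end{cases}
\end{equation}
By (T0), the items with a given $i$-th coordinate either form a band $W_r$ with $j_r=i$, or all have one type.
Define a \emph{reference profile} that respects $\pi$, breaking ties by the standard order and \eqref{e:read} in the first case, and by index in the second.
Let $P$ be the relation it induces.

The relation $P$ is describable.
Within one chain, every order of the reference profile is describable.
Across the chains, the outcome of $(a_s,b_t)$ depends only on the types:
\begin{itemize}
\item If $s\equiv t\equiv r$, then $\rhd_{j_r}$ and $\rhd_{j_{r+1}}$ disagree on the pair, by Lemma~\ref{l:chains}(b) and \eqref{e:read}. By (T1), it does not matter in which way.
\item If $s\equiv t\pm1$, the items lie at consecutive points $\gamma$ or at consecutive points $\delta$. By (T3), the only tied coordinate does not matter.
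\item Otherwise no coordinate is tied.
\end{itemize}

Obtain $\pi'$ from $\pi$ by lowering the $j_0$-th coordinate of $b_0$ and raising that of $b_{pn-1}$.
Use a fixed amount, small enough to preserve all strict inequalities.
The values of $\pi'$ lie in a fixed set $F$ of $2p+2$ points.
Apply Lemma~\ref{l:pin} to $(W,P,\pi')$, and let $c_{m,n}$ choose the $P^*$-unbeaten items of each menu.
By part (a) of that lemma, this family is regular.

If $m<n$, the reference profile respects $\pi'$ by Lemma~\ref{l:chains}(c).
So $c_{m,n}$ belongs to the model.

Suppose that $c_{n,n}$ belongs to the model.
Then some profile induces $P$ and respects $\pi'$, hence also $\pi$.
Define orders $<_r$ from this profile by \eqref{e:read}.
The items with indices $s-1$ and $s$ in a chain differ in every coordinate of $\pi$ except $j_s$, which is pivotal by (T2).
Therefore $\rhd_{j_s}$ ranks them as the reference profile does, and (R1) holds.
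If (R2) failed for $a_s,b_t$ with $s\equiv t\equiv r$, then both $\rhd_{j_r}$ and $\rhd_{j_{r+1}}$ would prefer the item at $\gamma_r$ to the item at $\delta_r$.
By (T1), their outcome would differ from that under $P$.
So (R2) holds.
Condition (R3) holds because the profile respects $\pi'$.
This contradicts Lemma~\ref{l:chains}(a).

Thus the model contains every $c_{m,n}$ with $m<n$ and no $c_{n,n}$.
By Lemma~\ref{l:pump}, no axiom characterizes it.
\end{proof}

\subsection*{Existence of tracks}

Consider the following property of a rule.
\begin{itemize}
\item[(U)] There are $T\subseteq M\subseteq[k]$ with $|T|=3$, and a value $v<g(M)$, such that $g(M\setminus R)=v$ for every $R\subset T$ with one or two members.
\end{itemize}

\begin{lemma}\label{l:exist}
Every rule with property {\rm(U)} has a track, and so does the rule $3$ out of $4$.
\end{lemma}

\begin{proof}
Assume (U). Let $p=6$, and let $j_0,\dots,j_5$ run twice through $T$ in the same order.
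Represent residues by $0,\dots,5$.
Give $\gamma_r$ and $\delta_r$ the $j_r$-th coordinate $r$ and the $j_{r+1}$-th coordinate $(r+1)\bmod6$.
In every other coordinate $i$, put
\[
(\gamma_r)_i=-(\delta_r)_i=
\begin{cases}
10+r&\text{if }i\in M,\\
-(10+r)&\text{if }i\notin M.
\end{cases}
\]
Then (T0) holds. We have
\[
S(\gamma_r,\delta_r)=M-j_r-j_{r+1},\qquad S(\gamma_{r-1},\delta_r)=S(\gamma_r,\delta_{r-1})=M-j_r,
\]
so (U) gives (T1) and (T2).
Each of $\gamma_{r-1},\gamma_r$ exceeds the other in exactly one coordinate of $T$.
Outside $T$, one of them exceeds the other precisely on $M\setminus T$.
The coalition on which that point is larger is thus $M\setminus R$, where $j_r\in R\subset T$ and $|R|=2$.
By (U), $j_r$ is not pivotal there.
The same reasoning applies to $\delta_{r-1},\delta_r$, which gives (T3).

For $3$ out of $4$, the values of $g$ on coalitions of sizes $0,1,2,3,4$ are $-1,-1,0,1,1$.
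Let $p=4$ and $(j_0,j_1,j_2,j_3)=(1,2,1,2)$, and take the points
\[
\begin{array}{c|cccc}
r&0&1&2&3\\\hline
\gamma_r&(0,0,4,0)&(1,0,5,1)&(1,1,7,3)&(0,1,6,2)\\
\delta_r&(0,0,0,4)&(1,0,1,5)&(1,1,3,7)&(0,1,2,6)
\end{array}
\]
Condition (T0) is clear.
The coalition in (T1) is $\{3\}$.
Those in (T2) have size $1$ or $2$, and those in (T3) have size $0$ or $3$, as required.
\end{proof}

\begin{lemma}\label{l:rules}
Every rule in Theorem~\ref{t:vote}, other than $3$ out of $4$, has property {\rm(U)}.
\end{lemma}

\begin{proof}
Call $S$ \emph{blocking} if $g(S)\ge0$.
A minimal blocking coalition $M$ with at least three members gives (U) with $v=-1$.

(i) For $q$ out of $k$, minimal blocking coalitions have $k-q+1$ members, so (U) holds if $k-q\ge2$.
If $2q-k\ge3$, any $M$ of size $q$ gives (U) with $v=0$.
For $k\ge3$, only $2$ out of $3$ and $3$ out of $4$ remain.

For (ii) and (iii) we may assume that all minimal blocking coalitions have at most two members.
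View them as the edges of a graph $G$ on $[k]$, with singletons as loops.
Then $g(S)=1$ if the complement of $S$ contains no edge, and $g(S)=0$ if both $S$ and its complement contain one.
Every vertex lies on an edge, by relevance.
A vertex with a loop lies on no other edge, by minimality.
Finally, $G$ is not $2$-colorable, because every set or its complement is blocking.

(ii) For a decisive rule, any two edges intersect.
Since $G$ is not $2$-colorable, it is a loop or a triangle, which contradicts $k\ge4$.

(iii) It suffices to find pairwise disjoint sets $e,I,T$ such that
\begin{equation}\label{e:conf}
\begin{gathered}
\text{$e$ is an edge,}\quad\text{$I$ contains no edge,}\quad|T|=3,\\
\text{and $I+j$ contains an edge for every $j\in T$.}
\end{gathered}
\end{equation}
Indeed, $M=[k]\setminus I$ then gives (U) with $v=0$.
Suppose that no such sets exist.
Taking $I=\{w\}$ shows that any three neighbors of a vertex $w$ meet every edge that avoids $w$.
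We distinguish three cases.

\emph{Some $w$ has at least four neighbors.}
Some edge avoids $w$, as $G$ is not $2$-colorable.
So $w$ has exactly four neighbors, and every edge avoiding $w$ joins two of them.
Hence $k=5$.

\emph{The largest number of neighbors is three.}
Let $w$ have neighbors $x,y,z$.
Every edge meets $\{x,y,z\}$, so this set contains an edge, say $xy$, since $G$ is not $2$-colorable.
Every further vertex is adjacent to $x$, $y$ or $z$.
Each of $x,y$ has at most one further neighbor.
So does $z$, for otherwise its three neighbors would miss $xy$.
Hence $k\le7$.

\emph{No vertex has more than two neighbors.}
The components of $G$ are loops, paths and cycles, and not all are paths.
Let $e$ be a loop or an edge of a cycle.
Deleting the vertices of $e$ leaves at most one vertex on no edge.
Thus at least $k-3\ge5$ vertices remain in components that contain an edge.
Each such component has a maximal edge-free set with at most half of its vertices: the empty set for a loop, and $\lceil h/3\rceil$ vertices for a path or cycle on $h\ge2$ vertices.
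Let $I$ be the union of these sets.
At least three vertices of these components lie outside $I$, and they give a set $T$ satisfying \eqref{e:conf}.

Each case contradicts either $k\ge8$ or our supposition.
\end{proof}

Theorem~\ref{t:vote} follows from Lemmas~\ref{l:track}, \ref{l:exist} and~\ref{l:rules}.

\end{document}
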